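\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{aprime}{Assumption (A')}
\newtheorem*{assD}{Assumption (D)}
\newtheorem*{assH}{Assumption (H)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Dob}{Dob}

\title{Optimal bounds and exact conditions for the convergence to the $Q$-process with moving boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov processes conditioned not to hit a moving boundary. Under the time-inhomogeneous Champagnat--Villemonais condition, we find the best possible bound, rate and constant included, on the distance to the $Q$-process. We then replace this condition by a weaker one, which is necessary and sufficient for uniform convergence to a mixing $Q$-process. We also answer a question of Champagnat and Villemonais: exponential mixing of the conditioned laws does not imply their criterion, but it does under one local condition, which is necessary. As applications, we obtain quasi-limiting distributions for boundaries converging at any speed, and we treat diffusions coming down from infinity with an arbitrary bounded upper semicontinuous boundary.
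\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Markov process $(X_t)_{t\in I}$, indexed by $I=\Z_+$ or $\R_+$, with values in a measurable space $(E,\mathcal E)$. All times below belong to $I$. We write $\P_{s,\mu}$ for the law of the process started at time $s$ with distribution $\mu$, and we use the shorthands $\P_{s,x}$ and $\P_\mu=\P_{0,\mu}$. The set of probability measures on $F$ is $\cM_1(F)$, and $\|\mu-\nu\|_{TV}=\sup_{|f|\le1}|\mu(f)-\nu(f)|$.

A \emph{moving boundary} is a family $(A_t)_{t\in I}$ of measurable sets with non-empty complements $E_t$. Under $\P_{s,\mu}$, the process is killed at
$$\tau_A=\inf\{t\ge s: X_t\in A_t\}.$$
We suppose throughout that $\{\tau_A>t\}$ is a measurable function of the path $X_{[s,t]}$, that the killed process is Markov, and that $\P_{s,x}(\tau_A>t)>0$ for $s\le t$ and $x\in E_s$.

\begin{definition}
\begin{enumerate}[i)]
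\item A \emph{$Q$-process} exists if, for all $s\le t$ and $x\in E_s$, the law $\P_{s,x}(X_{[s,t]}\in\cdot\mid\tau_A>T)$ converges as $T\to\infty$. The limit is written $\Q_{s,x}(X_{[s,t]}\in\cdot)$. We identify $\Q_{s,x}$ with this consistent family of laws, and set $\Q_{s,\mu}=\int\Q_{s,x}\,\mu(dx)$.
\item A \emph{quasi-limiting distribution} is a limit of $\P_\mu(X_t\in\cdot\mid\tau_A>t)$ as $t\to\infty$.
\item A \emph{quasi-ergodic distribution} is a limit of $\frac1T\int_0^T\P_\mu(X_t\in\cdot\mid\tau_A>T)\,dt$ as $T\to\infty$, the integral being a sum if $I=\Z_+$.
\end{enumerate}
\end{definition}

All the limits that we prove hold in total variation, and our counterexamples live on finite sets, so the choice of topology plays no role.

For a fixed boundary, Champagnat and Villemonais \cite{CV1} characterized uniform exponential convergence to quasi-stationarity by a conditional Doeblin condition. In \cite{CV3} they showed that it is also equivalent to uniform convergence to a uniformly ergodic $Q$-process. In \cite{CV2} they extended the sufficiency of their criterion to time-inhomogeneous processes, and left its necessity as an open question (see the end of Section 2 there).

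For moving boundaries, O\c{c}afrain \cite{O1} worked under a version of this criterion, Assumption (A') below, which involves constants $t_0,c_1,c_2$. His main theorem states that a $Q$-process exists and that
\begin{equation}\label{old}
\|\P_{s,x}(X_{[s,t]}\in\cdot\mid\tau_A>T)-\Q_{s,x}(X_{[s,t]}\in\cdot)\|_{TV}\le\frac{(1-c_1c_2)^{\lfloor (T-t)/t_0\rfloor}}{(c_1c_2)^3}.
\end{equation}
He deduced limit theorems for periodic and converging boundaries, and later treated asymptotically periodic ones \cite{O2}. Bansaye, Cloez and Gabriel \cite{BCG} obtained related estimates for general positive semigroups. Their contraction factors are also of the form $1-c_1c_2$, and their prefactors come from two further assumptions. Recently, Iba \cite{Iba} gave precise asymptotics for finite chains with convergent kernels.

In this paper we find the optimal form of \eqref{old} and the exact hypothesis behind it. The proofs in \cite{CV2,O1,BCG} first contract the conditioned laws and then transfer the estimate to survival probabilities, at the cost of a prefactor. We instead contract the ratio of two survival functions directly, by applying the Doeblin condition at two horizons at once. No prefactor appears, and the argument can be reversed.

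The results are stated in Section 2. Section 3 proves the bounds and their optimality, and Section 4 the converse statements. Section 5 concerns converging boundaries and Section 6 one-dimensional diffusions. Time-homogeneity of $X$ is assumed only in these last two sections.

\section{Assumptions and general results}

For $s\le t\le T$ and $x\in E_s$, put
\begin{align*}
M_{s,t}(x,\cdot)&=\P_{s,x}(X_t\in\cdot,\ \tau_A>t),& m_{s,t}(x)&=\P_{s,x}(\tau_A>t),\\
K^T_{s,t}(x,\cdot)&=\P_{s,x}(X_t\in\cdot\mid\tau_A>T),& \phi_{t,s}(\mu)&=\P_{s,\mu}(X_t\in\cdot\mid\tau_A>t).
\end{align*}
For a positive function $f$ and a non-zero measure $\mu$, let $f*\mu(dx)=f(x)\mu(dx)/\mu(f)$. The hypothesis of \cite{O1} is the following.

\begin{aprime}
There are $t_0>0$, $c_1,c_2\in(0,1]$ and $\nu_s\in\cM_1(E_s)$, $s\in I$, such that, for all $s\le T$ and $x\in E_s$,
$$\text{\rm(A'1)}\quad\phi_{s+t_0,s}(\delta_x)\ge c_1\nu_{s+t_0},\qquad\qquad\text{\rm(A'2)}\quad\nu_s(m_{s,T})\ge c_2\,m_{s,T}(x).$$
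\end{aprime}

We measure mixing by a different coefficient. Let $\kappa_{s,t}$ be the supremum of the numbers $\kappa\in[0,1]$ with the following property: for every $x_1,x_2\in E_s$ there is $\nu\in\cM_1(E_t)$ such that
\begin{equation}\label{kappa}
K^T_{s,t}(x_i,\cdot)\ge\kappa\;m_{t,T}*\nu\qquad\text{for $i=1,2$ and all }T\ge t.
\end{equation}
The point is that $\nu$ does not depend on $T$. Set
$$\eps_{s,t}=\inf\Big\{\prod_{j=1}^k(1-\kappa_{u_{j-1},u_j}):\ k\ge1,\ s=u_0\le\dots\le u_k=t\Big\}.$$
This quantity is submultiplicative, hence non-increasing in $t$.

\begin{theorem}\label{general}
Suppose that $\eps_{s,T}\to0$ as $T\to\infty$, for every $s$. Then a $Q$-process exists. There are positive bounded functions $\eta_s$ on $E_s$ with $M_{s,t}\eta_t=\eta_s$ such that, on the paths $X_{[s,t]}$, the law $\Q_{s,x}$ has density $\1_{\tau_A>t}\,\eta_t(X_t)/\eta_s(x)$ with respect to $\P_{s,x}$. For all $s\le t\le T$, $\mu\in\cM_1(E_s)$ and $x,y\in E_s$,
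\begin{align}
\|\P_{s,\mu}(X_{[s,t]}\in\cdot\mid\tau_A>T)-\Q_{s,\eta_s*\mu}(X_{[s,t]}\in\cdot)\|_{TV}&\le\frac{2\eps_{t,T}}{2-\eps_{t,T}},\label{conv}\\
\|\Q_{s,x}(X_t\in\cdot)-\Q_{s,y}(X_t\in\cdot)\|_{TV}&\le2\eps_{s,t}.\label{mix}
\end{align}
\end{theorem}

\begin{remark}\label{rem-d}
For a time step $t_0$, the coefficient used in \cite{CV2} is
$$d_t=\inf_{x_1,x_2\in E_{t-t_0},\ T\ge t}\frac{\xi_{x_1,x_2}(m_{t,T})}{\|m_{t,T}\|_\infty},\qquad\xi_{x_1,x_2}=\phi_{t,t-t_0}(\delta_{x_1})\wedge\phi_{t,t-t_0}(\delta_{x_2}).$$
Since $K^T_{t-t_0,t}(x,\cdot)=m_{t,T}*\phi_{t,t-t_0}(\delta_x)$, we have $\kappa_{t-t_0,t}\ge d_t$. So $\sum_kd_{kt_0}=\infty$ is enough for Theorem \ref{general}. In \cite[Theorem 3.3]{CV2}, the product of the factors $1-d_t$ must still tend to $0$ (along a sequence) after division by a second coefficient $d'_t\le d_t$. Proposition \ref{summable} shows that our divergence condition cannot be weakened.
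\end{remark}

Under (A') we obtain the optimal form of \eqref{old}. Put
$$\kappa_*=\frac{c_1c_2}{1-c_1+c_1c_2},\qquad e_n=(1-\sqrt{\kappa_*})(1-\kappa_*)^{n-1}\quad(n\ge1).$$

\begin{theorem}\label{sharp}
Under Assumption (A'), $\kappa_{s,s+t_0}\ge\kappa_*$ for all $s$. Moreover, if $s\le t\le T$ and $n=\lfloor(T-t)/t_0\rfloor\ge1$, then for all $\mu\in\cM_1(E_s)$,
\begin{equation}\label{new}
\|\P_{s,\mu}(X_{[s,t]}\in\cdot\mid\tau_A>T)-\Q_{s,\eta_s*\mu}(X_{[s,t]}\in\cdot)\|_{TV}\le\frac{2e_n}{2-e_n}.
\end{equation}
For every $c_1,c_2\in(0,1]$ and $n\ge1$, the right-hand side is the supremum of the left-hand side over all processes, boundaries, times and initial laws as above. If $e_n\le2(1-c_2)$, the supremum is unchanged when $\mu$ is restricted to Dirac masses.
\end{theorem}

The bound \eqref{new} is at most $2(1-\kappa_*)^n/(1+\sqrt{\kappa_*})^2$. Thus the prefactor $(c_1c_2)^{-3}$ of \eqref{old} becomes a number smaller than $2$, and the rate improves strictly whenever $c_2<1$. The extremal examples are in discrete time with $t_0=1$; we make no optimality claim for narrower classes of processes.

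The uniform version of the hypothesis of Theorem \ref{general} is the following.

\begin{assD}
There is $t_0>0$ such that $\inf_s\kappa_{s,s+t_0}>0$.
\end{assD}

Both hypotheses are necessary as well as sufficient.

\begin{theorem}\label{converse}
\begin{enumerate}[1.]
\item We have $\eps_{s,T}\to0$ as $T\to\infty$ for every $s$ if and only if a $Q$-process exists and satisfies
\begin{align*}
&\lim_{T\to\infty}\sup_{x\in E_s}\|K^T_{s,t}(x,\cdot)-\Q_{s,x}(X_t\in\cdot)\|_{TV}=0&&\text{for all }s\le t,\\
&\lim_{t\to\infty}\sup_{x,y\in E_s}\|\Q_{s,x}(X_t\in\cdot)-\Q_{s,y}(X_t\in\cdot)\|_{TV}=0&&\text{for all }s.
\end{align*}
\item The following statements are equivalent.
\begin{enumerate}[(a)]
\item Assumption (D) holds.
\item A $Q$-process exists, and there are $C,\lambda>0$ such that, for all $s\le t\le T$ and $x,y\in E_s$,
\begin{align*}
\|\P_{s,x}(X_{[s,t]}\in\cdot\mid\tau_A>T)-\Q_{s,x}(X_{[s,t]}\in\cdot)\|_{TV}&\le Ce^{-\lambda(T-t)},\\
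\|\Q_{s,x}(X_t\in\cdot)-\Q_{s,y}(X_t\in\cdot)\|_{TV}&\le Ce^{-\lambda(t-s)}.
\end{align*}
\item There are $u>0$ and $v\ge0$ such that
$$\sup_{s}\ \sup_{x,y\in E_s}\ \sup_{T,T'\ge s+u+v}\|K^T_{s,s+u}(x,\cdot)-K^{T'}_{s,s+u}(y,\cdot)\|_{TV}<2.$$
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, if the two distances in (b) tend to $0$ uniformly, at any rate, then they do so exponentially. For a fixed boundary this consequence is in \cite{CV3}.

We turn to the question of \cite{CV2}, which asks whether exponential mixing of the conditioned laws forces the criterion on $d_t$. Fix any $\mu_0\in\cM_1(E_0)$, let $\pi_s=\phi_{s,0}(\mu_0)$, and define
$$\Delta(u)=\frac12\sup_s\sup_{x,y\in E_s}\|\phi_{s+u,s}(\delta_x)-\phi_{s+u,s}(\delta_y)\|_{TV},\qquad c=\inf_s\inf_{u\le1}\frac{\pi_s(m_{s,s+u})}{\|m_{s,s+u}\|_\infty}.$$
The constant $c$ involves only one unit of time. It is positive as soon as the probabilities $\P_{\mu_0}(\tau_A>s+1\mid\tau_A>s)$ are bounded away from $0$.

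\begin{theorem}\label{question}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item Assumption (A') holds.
\item $\inf_{t\ge t_0}d_t>0$ for some time step $t_0>0$.
\item $c>0$ and $\Delta(u)$ decays exponentially.
\item $\limsup_{u\to\infty}u\,\Delta(u)<c$.
\end{enumerate}
\end{theorem}

Without the condition $c>0$, the answer is negative: exponential decay of $\Delta$ does not even imply that a $Q$-process exists (Proposition \ref{counter}). The threshold in (d) is sharp for every $c<1/2$ (Proposition \ref{threshold}).

For converging boundaries we need one more assumption.

\begin{assH}
The process $X$ is time-homogeneous. There are $A_\infty\in\mathcal E$ and a point $x_0$, lying in $E_s$ for all large $s$, such that for every $t$ we have $\P_{x_0}(\tau_{A_\infty}>t)>0$ and
$$\P_{s,x_0}\big(\{\tau_A>s+t\}\,\triangle\,\{\tau_{A_\infty}>s+t\}\big)\underset{s\to\infty}{\longrightarrow}0.$$
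\end{assH}

\begin{theorem}\label{limit}
Under (D) and (H), the limits
$$\alpha_\infty=\lim_{w\to\infty}\P_{x_0}(X_w\in\cdot\mid\tau_{A_\infty}>w),\qquad\beta_\infty=\lim_{w\to\infty}\P_{x_0}(X_w\in\cdot\mid\tau_{A_\infty}>2w)$$
exist. They are respectively the quasi-limiting and the quasi-ergodic distribution for the boundary $(A_t)$, with convergence in total variation, uniformly in $\mu\in\cM_1(E_0)$.
\end{theorem}

If $A_t$ decreases to $A_\infty$, then (H) only asks that $\P_{s,x_0}(\tau_A>s+t)\to\P_{x_0}(\tau_{A_\infty}>t)$ for one point $x_0$. This is one item of Assumption $(H_{hom})$ in \cite[Theorem 3]{O1}. The other items, the assumption $(H_\infty)$ on the limiting process and the speed condition $(H'_\infty)$ are therefore not needed there.

\section{Exponential convergence towards the $Q$-process}

\subsection{Contraction of the survival ratios}

We use the following consequences of the Markov property, as in \cite{CV2,BCG}. For fixed $T$, the $K^T_{s,t}$ are Markov kernels with $K^T_{s,u}=K^T_{s,t}K^T_{t,u}$, and
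\begin{equation}\label{mixture}
\P_{s,\mu}(X_t\in\cdot\mid\tau_A>T)=(m_{s,T}*\mu)K^T_{s,t}.
\end{equation}
Given $T\le T'$, put $g_t=m_{t,T'}/m_{t,T}\in(0,1]$ for $t\le T$. Then, for $s\le t\le T$,
\begin{equation}\label{harmonic}
K^{T'}_{s,t}(x,dy)=\frac{g_t(y)}{g_s(x)}K^T_{s,t}(x,dy),\qquad g_s=K^T_{s,t}g_t,\qquad\frac1{g_s}=K^{T'}_{s,t}\frac1{g_t}.
\end{equation}
Define
$$r_t=r_t(T,T')=\big(\inf g_t/\sup g_t\big)^{1/2}\in[0,1].$$
Thus $-2\log r_t$ is the Hilbert projective distance between $m_{t,T}$ and $m_{t,T'}$. Birkhoff's contraction theorem \cite{Bir} needs two-sided bounds on the kernels, which are not available here. The next lemma replaces it.

For a Markov kernel $P$, let $\Dob(P)=\frac12\sup_{x,y}\|P(x,\cdot)-P(y,\cdot)\|_{TV}$. Recall that this coefficient is submultiplicative, and that $\|\mu_1P-\mu_2P\|_{TV}\le2\Dob(P)$ for all probability measures $\mu_1,\mu_2$.

\begin{lemma}\label{contraction}
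For $s\le t\le T\le T'$,
$$\Dob(K^T_{s,t})\le\eps_{s,t}\qquad\text{and}\qquad1-r_s\le\eps_{s,t}\,(1-r_t).$$
In particular, $1-r_s\le\eps_{s,T}$.
\end{lemma}

\begin{proof}
It suffices to prove both inequalities with $1-\kappa$ in place of $\eps_{s,t}$, for any $\kappa$ admissible in \eqref{kappa}, and then to iterate along a subdivision. The first one is immediate.

For the second, fix $x,y\in E_s$ and the corresponding $\nu$. Let $L=\inf g_t$, $G=\sup g_t$ and $\theta=\nu(m_{t,T'})/\nu(m_{t,T})$. We have
$$(m_{t,T}*\nu)(g_t)=\theta,\qquad(m_{t,T'}*\nu)(1/g_t)=1/\theta.$$
Apply \eqref{kappa} at $y$ with horizon $T$, and at $x$ with horizon $T'$. By \eqref{harmonic},
$$g_s(y)\ge\kappa\theta+(1-\kappa)L,\qquad\frac1{g_s(x)}\ge\frac\kappa\theta+\frac{1-\kappa}G.$$
Multiplying these inequalities and using the Cauchy--Schwarz inequality gives
$$\frac{g_s(y)}{g_s(x)}\ge\big(\kappa+(1-\kappa)\sqrt{L/G}\big)^2.$$
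Taking the infimum over $x,y$, we get $r_s\ge\kappa+(1-\kappa)r_t$.
\end{proof}

The next lemma is the sharp comparison between total variation and Hilbert distance of Cohen and Fausti \cite{CF}. We include its short proof.

\begin{lemma}\label{tv}
For $s\le t\le T\le T'$ and $\mu\in\cM_1(E_s)$,
$$\|\P_{s,\mu}(X_{[s,t]}\in\cdot\mid\tau_A>T)-\P_{s,\mu}(X_{[s,t]}\in\cdot\mid\tau_A>T')\|_{TV}\le2\,\frac{1-r_t}{1+r_t}.$$
\end{lemma}

\begin{proof}
The density $Z$ of the second law with respect to the first is a constant multiple of $g_t(X_t)$. So $Z$ has mean $1$ and takes its values in an interval $[L,G]$ with $L/G=r_t^2$. We may assume $L<G$. Bounding $|z-1|$ by its chord on $[L,G]$, we find
$$\E|Z-1|\le\frac{2(G+L-1-GL)}{G-L}\le\frac{2(\sqrt G-\sqrt L)^2}{G-L}=2\,\frac{1-r_t}{1+r_t}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\eta^T_t=m_{t,T}/\P_{\mu_0}(\tau_A>T)$. Then $M_{s,t}\eta^T_t=\eta^T_s$, and $\pi_t(\eta_t^T)=1/\P_{\mu_0}(\tau_A>t)$ does not depend on $T$. Hence the ratio $\eta_t^{T'}/\eta_t^T$ has infimum at most $1$ and supremum at least $1$. By Lemma \ref{contraction}, it lies between $(1-\eps_{t,T})^2$ and $(1-\eps_{t,T})^{-2}$ for $T'\ge T$.

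It follows that $\eta_t^T$ converges to a positive bounded function $\eta_t$, with $\eta^T_t/\eta_t\to1$ uniformly, and that $M_{s,t}\eta_t=\eta_s$. On the paths $X_{[s,t]}$, the law $\P_{s,\mu}(\cdot\mid\tau_A>T)$ has density $\1_{\tau_A>t}\,\eta_t^T(X_t)/\mu(\eta_s^T)$ with respect to $\P_{s,\mu}$. It therefore converges in total variation to $\Q_{s,\eta_s*\mu}$, with $\Q$ as stated.

Letting $T'\to\infty$ in Lemma \ref{tv}, where $1-r_t\le\eps_{t,T}$, gives \eqref{conv}. Letting $T\to\infty$ in the first inequality of Lemma \ref{contraction} gives \eqref{mix}.
\end{proof}

\subsection{The optimal bound under Assumption (A')}

\begin{proof}[Proof of the inequalities in Theorem \ref{sharp}]
Let $u\ge t_0$, $x\in E_{u-t_0}$ and $f=m_{u,T'}$ with $T'\ge u$. By (A'1) and (A'2),
\begin{equation}\label{sandwich}
c_1\nu_u(f)\le\phi_{u,u-t_0}(\delta_x)(f)\le c_1\nu_u(f)+(1-c_1)\|f\|_\infty\le\frac{c_1\nu_u(f)}{\kappa_*}.
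\end{equation}
Hence $K^{T'}_{u-t_0,u}(x,\cdot)=f*\phi_{u,u-t_0}(\delta_x)\ge\kappa_*\,f*\nu_u$. This proves $\kappa_{u-t_0,u}\ge\kappa_*$, so Theorem \ref{general} applies.

For $u=T$, the second term of \eqref{sandwich} equals $g_{T-t_0}(x)$. Therefore $r_{T-t_0}\ge\sqrt{\kappa_*}$, and Lemma \ref{contraction} yields
$$1-r_t\le\eps_{t,T-t_0}(1-\sqrt{\kappa_*})\le e_n.$$
Lemma \ref{tv}, with $T'\to\infty$, gives \eqref{new}.
\end{proof}

Our examples are specified by nonnegative matrices $M_k$, $k\in\Z_+$, on a finite set $F$, with no zero row. They fit the framework as follows. Multiply each $M_k$ by a positive scalar so that its row sums are at most $1/2$; this changes no conditioned law. Let $X$ jump from $(k,x)$ to $(k+1,y)$ with the resulting probability $M_k(x,y)$, and to a cemetery point otherwise. Take $E_k=\{k\}\times F$. Then $X$ is a time-homogeneous chain, almost surely absorbed by a moving boundary. We compute with the unscaled matrices.

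\begin{proof}[Proof of the optimality in Theorem \ref{sharp}]
Fix $n\ge1$ and $\theta\in(0,1)$, and put
$$q=\kappa_*+(1-\kappa_*)\theta,\qquad\rho_1=\sqrt q,\qquad\rho_{j+1}=\kappa_*+(1-\kappa_*)\rho_j.$$
Then $1-\rho_n$ increases to $e_n$ as $\theta\downarrow0$. Let $F=\{a,b,o\}$, and write functions on $F$ as triples in this order. For $k<n$, set
$$M_k(x,\cdot)=w_k(x)\big[c_1\delta_o+(1-c_1)R_k(x,\cdot)\big],$$
where $R_k(a,\cdot)=\delta_a$, $R_k(b,\cdot)=\delta_b$ and $R_k(o,\cdot)=p_k\delta_a+(1-p_k)\delta_b$. The parameters are chosen as follows.
\begin{itemize}
\item For $k\le n-2$, take $p_k=1/2$ and $w_k=(1,1,\chi_k)$ with $\chi_k=2c_2/(1+\rho_{n-k})\ge c_2$.
\item For $k=n-1$, take $w_k=(\rho_1,1,c_2)$ and $p_k\in[0,1]$ such that $p_k+(1-p_k)q=\rho_1$. This is possible since $q\le\rho_1\le1$.
\end{itemize}
For $k\ge n$, set $M_k(x,\cdot)=w_k(x)\delta_o$, with $w_n=(1,\theta,c_2)$ and $w_k=(1,1,1)$ for $k>n$.

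If $f(o)=c_2$ and $k<n$, then $M_kf=(1-c_1+c_1c_2)\,w_k\,[\kappa_*+(1-\kappa_*)R_kf]$. A backward induction on $k$ now shows that, for $k<n$,
$$m_{k,T}\ \propto\ \begin{cases}(1,1,\chi_k)&\text{if }k<T<n,\\(\rho_{n-k},1,c_2)&\text{if }T=n,\\(1,\rho_{n-k},c_2)&\text{if }T>n.\end{cases}$$
Also $m_{n,T}\propto(1,\theta,c_2)$ for $T>n$, and $m_{k,T}$ is constant in the remaining cases. So (A') holds with $t_0=1$, $\nu_k=\delta_o$ and the given constants.

Take $\mu=(\delta_a+\delta_b)/2$, $s=t=0$ and $T=n$. Then
$$\P_\mu(X_0=a\mid\tau_A>n)=\frac{\rho_n}{1+\rho_n},\qquad\Q_{0,\eta_0*\mu}(X_0=a)=\frac1{1+\rho_n}.$$
The distance in \eqref{new} is $2(1-\rho_n)/(1+\rho_n)$, which tends to $2e_n/(2-e_n)$ as $\theta\downarrow0$.

Finally, suppose that $e_n\le2(1-c_2)$. Then $(1+\rho_n)/2\ge c_2$, and $\chi_0\le1$ if $n\ge2$. Hence $\mu(m_{0,T})\ge c_2\|m_{0,T}\|_\infty$ for all $T$. Shift time by one unit, and add a first step in which every state jumps with law $\mu$. Assumption (A') still holds, with $\nu_1=\mu$. The same distance is now obtained from any Dirac mass, for $s=0$, $t=1$ and $T=n+1$.
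\end{proof}

By Theorem \ref{general}, a $Q$-process exists whenever $\sum_k\kappa_{k,k+1}=\infty$. No summable lower bound on these coefficients is sufficient.

\begin{proposition}\label{summable}
For every summable sequence $(a_k)$ in $(0,1)$, there is a chain with $\kappa_{k,k+1}\ge a_k$ for all $k$ and no $Q$-process.
\end{proposition}

\begin{proof}
Let $F=\{b,o\}$, $w_k=2^{(-1)^k}$ and $\gamma_k=2a_k/(1+a_k)$. Set $M_k(o,\cdot)=\delta_o$ and $M_k(b,\cdot)=w_k[\gamma_k\delta_o+(1-\gamma_k)\delta_b]$. Products of consecutive weights $w_k$ lie in $[1/2,2]$, so $m_{k,T}(b)\le2$, while $m_{k,T}(o)=1$. Hence
$$K^T_{k,k+1}(b,o)=\frac{\gamma_k}{\gamma_k+(1-\gamma_k)m_{k+1,T}(b)}\ge\frac{\gamma_k}{2-\gamma_k}=a_k,$$
and \eqref{kappa} holds with $\nu=\delta_o$. On the other hand,
$$|m_{1,T+1}(b)-m_{1,T}(b)|=M_{1,T}(b,b)\,|w_T-1|\ge\frac14\prod_{k\ge1}(1-\gamma_k)>0.$$
So $K^T_{0,1}(b,o)$ has no limit.
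\end{proof}

\section{Necessity of the assumptions}

\subsection{Characterization of the convergence to the $Q$-process}

For $s\le t\le S$, define
$$\omega(s,t,S)=1-\frac12\sup_{x,y\in E_s}\ \sup_{T,T'\ge S}\|K^T_{s,t}(x,\cdot)-K^{T'}_{s,t}(y,\cdot)\|_{TV}.$$
The minimum of any two of the laws involved has mass at least $\omega(s,t,S)$.

\begin{lemma}\label{reverse}
For $s\le t\le u\le S$, we have $\kappa_{s,S}\ge\omega(s,t,S)\,\omega(t,u,S)^2$.
\end{lemma}

\begin{proof}
Write $\omega_1=\omega(s,t,S)$ and $\omega_2=\omega(t,u,S)$, and assume that both are positive. Let $T\ge S$ and $g_v=m_{v,T}/m_{v,S}$ for $v\le S$. For $x,y\in E_t$, put $\xi=K^S_{t,u}(y,\cdot)\wedge K^T_{t,u}(x,\cdot)$. The Cauchy--Schwarz inequality and \eqref{harmonic} give
$$\omega_2^2\le\xi(E_u)^2\le\xi(g_u)\,\xi(1/g_u)\le g_t(y)/g_t(x).$$
Thus $\inf g_t\ge\omega_2^2\sup g_t$.

Now let $x_1,x_2\in E_s$. There is $\sigma\in\cM_1(E_t)$, independent of $T$, with $K^S_{s,t}(x_i,\cdot)\ge\omega_1\sigma$ for $i=1,2$. Therefore
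$$K^T_{s,t}(x_i,\cdot)=g_t*K^S_{s,t}(x_i,\cdot)\ge\omega_1\frac{\sigma(g_t)}{\sup g_t}\;g_t*\sigma\ge\omega_1\omega_2^2\;g_t*\sigma.$$
Apply $K^T_{t,S}$ to both sides. By \eqref{harmonic}, $(g_t*\sigma)K^T_{t,S}=g_S*(\sigma K^S_{t,S})$, and $g_S=m_{S,T}$. So \eqref{kappa} holds on $[s,S]$ with $\nu=\sigma K^S_{t,S}$, which does not depend on $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
\emph{Part 1.} The direct implication is Theorem \ref{general}. Conversely, fix $s$. Choose $t>s$, and then $u>t$, such that the supremum in the second limit is at most $1/3$ on each of the intervals $[s,t]$ and $[t,u]$. Next choose $S\ge u$ such that the supremum in the first limit is at most $1/3$ on both intervals, for all $T\ge S$. By the triangle inequality, $\omega(s,t,S)$ and $\omega(t,u,S)$ are at least $1/2$. Lemma \ref{reverse} gives $\kappa_{s,S}\ge1/8$. Repeating the construction from $S$ shows that $\eps_{s,T}\to0$.

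\emph{Part 2.} Theorem \ref{general} shows that (a) implies (b). By the triangle inequality, (b) implies (c) for $u$ and $v$ large. If (c) holds, then $\omega_0=\inf_s\omega(s,s+u,s+u+v)$ is positive. Since $\omega$ is non-decreasing in its last argument, Lemma \ref{reverse} gives $\kappa_{s,s+2u+v}\ge\omega_0^3$ for all $s$. This is (a).
\end{proof}

\subsection{From mixing to Assumption (A')}

We need to pass from pairwise overlaps to a common lower bound. The next lemma is a quantitative version of the classical construction of small sets \cite[Section 5.2]{MT}.

\begin{lemma}\label{twostep}
Let $P_1$ and $P_2$ be two Markov kernels that can be composed. There is a nonnegative measure $\sigma$ of mass at least $1-\Dob(P_1)-\Dob(P_2)$ such that $P_1P_2(x,\cdot)\ge\sigma$ for all $x$.
\end{lemma}

\begin{proof}
Let $p_1$ be a row of $P_1$ and $p_2$ a row of $P_2$, and put $J(dy,dz)=p_1(dy)P_2(y,dz)$. Integration over sections shows that $\|J-p_1\otimes p_2\|_{TV}\le2\Dob(P_2)$. Hence $J\wedge(p_1\otimes p_2)$ has a density $k(y,z)\in[0,1]$ with respect to $p_1\otimes p_2$, whose integral is at least $1-\Dob(P_2)$.

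Likewise, for each $x$, the measure $P_1(x,\cdot)\wedge p_1$ has a density $f\in[0,1]$ with respect to $p_1$, and $p_1(1-f)\le\Dob(P_1)$. Since $fk\ge k-(1-f)$,
$$P_1P_2(x,dz)\ge\Big(\int f(y)k(y,z)\,p_1(dy)\Big)p_2(dz)\ge\Big(\int k(y,z)\,p_1(dy)-\Dob(P_1)\Big)_+p_2(dz).$$
The last measure does not depend on $x$ and has the required mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{question}]
Under (a) we have $d_t\ge c_1c_2$, which gives (b).

Assume (b). By Remark \ref{rem-d} and Lemma \ref{contraction}, $\Delta$ decays exponentially. For $s\ge t_0$, the law $\pi_s$ is a mixture of the laws $\phi_{s,s-t_0}(\delta_x)$, so $\pi_s(m_{s,T})\ge d_s\|m_{s,T}\|_\infty$. For $s<t_0$ and $u\le1$, we have $\pi_s(m_{s,s+u})\ge\P_{\mu_0}(\tau_A>t_0+1)>0$. Thus $c>0$, and (c) holds.

Clearly (c) implies (d). We now assume (d), so that $c>0$, and prove (a) in two steps.

\medskip\noindent\emph{Step 1: the laws $\pi_s$ satisfy (A'2).} We adapt the recursion used for a fixed boundary in \cite{CV1}. Let $\Lambda(s,T)=\|m_{s,T}\|_\infty/\pi_s(m_{s,T})$. By \eqref{mixture},
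\begin{equation}\label{close}
\|\phi_{t,s}(\delta_x)-\pi_t\|_{TV}\le2\Delta(t-s).
\end{equation}
For $s\le t\le T$, it follows that
$$m_{s,T}(x)=m_{s,t}(x)\,\phi_{t,s}(\delta_x)(m_{t,T})\le m_{s,t}(x)\big[\pi_t(m_{t,T})+\Delta(t-s)\|m_{t,T}\|_\infty\big].$$
Dividing by $\pi_s(m_{s,T})=\pi_s(m_{s,t})\,\pi_t(m_{t,T})$, we get
$$\Lambda(s,T)\le\Lambda(s,t)\big(1+\Delta(t-s)\Lambda(t,T)\big).$$
So the non-decreasing sequence $\Lambda_n=\sup_s\sup_{u\le n}\Lambda(s,s+u)$ satisfies $\Lambda_1=1/c$ and
$$\Lambda_{n+k}\le\Lambda_n\big(1+\Delta(n)\Lambda_k\big),\qquad n,k\ge1.$$
By (d), there is $\theta\in(0,1)$ with $\Delta(n)\le c\theta/n$ for large $n$. The choice $k=1$ gives $\Lambda_n=O(n^\theta)$. The choice $k=n$ then gives $\Lambda_{2n}\le\Lambda_n(1+O(n^{\theta-1}))$. Iterating along the powers of $2$, we conclude that $\Lambda=\sup_n\Lambda_n$ is finite.

\medskip\noindent\emph{Step 2: construction of the measures $\nu_s$.} Choose $u>0$ with $\Delta(u)\le1/(6\Lambda^2)$. Fix $s$, and let $t=s+u$, $T=s+2u$ and $f=m_{t,T}/\|m_{t,T}\|_\infty$. For $x\in E_s$ and a measurable set $B$, put $b=K^T_{s,t}(x,B)$. The function $f(\1_B-b)$ takes its values in $[-b,1-b]$, and its integral under $\phi_{t,s}(\delta_x)$ is zero. By \eqref{close},
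$$|(f*\pi_t)(B)-b|=\frac{|\pi_t(f(\1_B-b))|}{\pi_t(f)}\le\Lambda\Delta(u).$$
Hence $\Dob(K^T_{s,t})\le2\Lambda\Delta(u)$. Also $\Dob(K^T_{t,T})\le\Delta(u)$.

Lemma \ref{twostep} provides a measure $\sigma$ of mass at least $1-3\Lambda\Delta(u)\ge1-1/(2\Lambda)\ge1/2$ such that $\phi_{T,s}(\delta_x)\ge\sigma$ for all $x$. By \eqref{mixture}, $\pi_T-\sigma$ is a nonnegative measure of mass at most $1/(2\Lambda)$. Step 1 then gives, for all $T'\ge T$,
$$\sigma(m_{T,T'})\ge\pi_T(m_{T,T'})-\frac{\|m_{T,T'}\|_\infty}{2\Lambda}\ge\frac{\|m_{T,T'}\|_\infty}{2\Lambda}.$$
Set $\nu_{s+2u}=\sigma/\sigma(E_T)$, and $\nu_v=\pi_v$ for $v<2u$. Then (A') holds with $t_0=2u$, $c_1=1/2$ and $c_2=1/(2\Lambda)$.
\end{proof}

\begin{remark}
Since (D) implies that $\Delta$ decays exponentially, (A') is equivalent to (D) together with $c>0$. Assumption (D) is strictly weaker. Indeed, if $M_k(x,\cdot)=w_k(x)\delta_o$ with $w_k(o)/\max w_k\to0$, then $\kappa_{k,k+1}=1$ and $c=0$.
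\end{remark}

\begin{remark}
Suppose that $X$ is time-homogeneous, that the boundary is fixed and that $\Delta(u)\to0$. Then $\phi_{t,0}(\mu)$ is Cauchy in total variation, and its limit $\alpha$ is quasi-stationary. With $\mu_0=\alpha$ we get $c\ge\P_\alpha(\tau_A>1)>0$. So $\Delta(u)=o(1/u)$ already implies exponential convergence. This weakens the integrability condition (vi) of \cite[Theorem 2.1]{CV1}.
\end{remark}

\subsection{Two counterexamples}

\begin{proposition}\label{counter}
There is a chain such that $\Delta(u)\le2^{1-u}$ for all $u\ge1$, but $d_t=0$ for every $t$ and every time step, and no $Q$-process exists.
\end{proposition}

\begin{proof}
On $F=\{i,a,b,o\}$, set $M_k(i,\cdot)=\delta_a+\delta_b$, $M_k(o,\cdot)=\delta_o$ and
$$M_k(a,\cdot)=\delta_a+2^k\delta_o,\qquad M_k(b,\cdot)=\delta_b+(2+(-1)^k)2^k\delta_o.$$
For $T>s$, we have $m_{s,T}(b)\ge m_{s,T}(a)=1+2^T-2^s\ge2^{T-1}$. If $x\in\{a,b\}$, the mass of $\phi_{T,s}(\delta_x)$ outside $o$ is $1/m_{s,T}(x)\le2^{1-T}$. The same bound holds for $x=i$ when $T\ge s+2$, by taking a mixture. This proves the estimate on $\Delta$.

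Taking $x_1=x_2=o$ in the definition of $d_t$ gives $d_t\le\inf_T1/m_{t,T}(a)=0$. Finally, $m_{1,T}(b)/m_{1,T}(a)=2-(-1)^T/3+o(1)$, so $K^T_{0,1}(i,a)$ has no limit.
\end{proof}

Convergence at speed $1/u$ is known to occur for reducible processes whose two classes have the same absorption rate \cite{BCOV}. We tune this mechanism to match the threshold.

\begin{proposition}\label{threshold}
Let $0<\theta<\gamma<1/2$. There are a chain with a fixed boundary and a law $\mu_0$ such that $c=\gamma$ and $u\Delta(u)\to\gamma/(1-\theta)$. In particular, (A') fails for this chain.
\end{proposition}

\begin{proof}
On $\{a,b,o\}$, let $p=(\gamma-\theta)/(1-\theta)$ and $\alpha=p\delta_b+(1-p)\delta_o$. Consider the sub-Markov matrix
$$M(a,\cdot)=\gamma\delta_a+(1-\gamma)\delta_b,\qquad M(b,\cdot)=\alpha,\qquad M(o,\cdot)=\theta\alpha.$$
Then $\alpha M=\gamma\alpha$, so $c=\gamma$ for $\mu_0=\alpha$. By induction,
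$$M^n(a,\cdot)=\gamma^{n-2}\big[\gamma M(a,\cdot)+(n-1)(1-\gamma)\alpha\big].$$
Starting from $b$ or $o$, the conditioned law is $\alpha$ at all times $n\ge1$. Since $p<1-\gamma$, we have $\frac12\|M(a,\cdot)-\alpha\|_{TV}=1-p=(1-\gamma)/(1-\theta)$. Therefore
$$\Delta(n)=\frac{\gamma}{\gamma+(n-1)(1-\gamma)}\cdot\frac{1-\gamma}{1-\theta}.\qedhere$$
\end{proof}

\section{Converging boundaries at any speed}

The proof follows the comparison on a late time window used in \cite[Theorem 3.11]{BCG} and \cite{O2}.

\begin{proof}[Proof of Theorem \ref{limit}]
By (D), $\bar\eps(w)=\sup_s\eps_{s,s+w}$ tends to $0$. Let $\alpha_w$ and $\beta_w$ be the two conditioned laws appearing in the statement. For fixed $w$, Assumption (H) gives
$$K^t_{t-w,t}(x_0,\cdot)\to\alpha_w,\qquad K^{t+w}_{t-w,t}(x_0,\cdot)\to\beta_w$$
in total variation as $t\to\infty$. By \eqref{mixture} and Lemma \ref{contraction},
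$$\limsup_{t\to\infty}\sup_\mu\|\phi_{t,0}(\mu)-\alpha_w\|_{TV}\le2\bar\eps(w).$$
Hence $\|\alpha_w-\alpha_{w'}\|_{TV}\le2\bar\eps(w)+2\bar\eps(w')$. So $\alpha_w$ has a limit $\alpha_\infty$, and $\phi_{t,0}(\mu)\to\alpha_\infty$ uniformly in $\mu$.

Now let $w\le t\le T-w$. By Lemmas \ref{contraction} and \ref{tv}, the law $\P_\mu(X_t\in\cdot\mid\tau_A>T)$ is within $2\bar\eps(w)$ of $\P_\mu(X_t\in\cdot\mid\tau_A>t+w)$. The latter is a mixture of rows of $K^{t+w}_{t-w,t}$. Thus
$$\limsup_{t\to\infty}\ \sup_{T\ge t+w}\ \sup_\mu\|\P_\mu(X_t\in\cdot\mid\tau_A>T)-\beta_w\|_{TV}\le4\bar\eps(w).$$
As before, $\beta_w$ has a limit $\beta_\infty$. Moreover $\P_\mu(X_t\in\cdot\mid\tau_A>T)\to\beta_\infty$, uniformly in $\mu$, when both $t$ and $T-t$ tend to infinity. Averaging over $t\in[0,T]$ completes the proof.
\end{proof}

\section{Example: diffusions on $\R$ with an irregular boundary}

Let $X$ be the solution, assumed non-explosive, of
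$$dX_t=dW_t-V(X_t)\,dt,$$
where $W$ is a Brownian motion and $V\in\mathcal C^1(\R)$. Let $\tau_z$ be the hitting time of $z$. The process \emph{comes down from infinity} if $\lim_{x\to\infty}\P_x(\tau_y<t)>0$ for some $y$ and $t$.

Let $h:\R_+\to[\underline h,\overline h]$ be upper semicontinuous, with $\underline h,\overline h\in\R$, and let $A_t=(-\infty,h(t)]$. In \cite{O1}, Assumption (A') is proved for Lipschitz $\mathcal C^1$ boundaries that are periodic or decreasing, under monotonicity and growth conditions on $V$. None of these restrictions is needed.

\begin{theorem}\label{diffusion}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item $X$ comes down from infinity.
\item Assumption (A') holds.
\item $\eps_{0,T}<1$ for some $T$.
\end{enumerate}
In this case, $t_0$, $c_1$ and $c_2$ can be chosen to depend only on $V$, $\underline h$ and $\overline h$. If in addition $h(t)$ converges as $t\to\infty$, the conclusions of Theorem \ref{limit} hold.
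\end{theorem}

We use three standard facts. Solutions driven by the same Brownian motion stay ordered. On a compact time interval, the law of $X$ is absolutely continuous with respect to Wiener measure. Every uniform neighbourhood of a continuous path started at $x$ has positive $\P_x$-probability.

Since $X-h$ is lower semicontinuous, under $\P_{s,x}$ we have
$$\{\tau_A>t\}=\Big\{\min_{u\in[s,t]}(X_u-h(u))>0\Big\}.$$
This is an open increasing set of paths, and it contains a path started at $x$ whenever $x>h(s)$. So $m_{s,t}$ is positive and non-decreasing on $E_s$.

The following correlation inequality replaces all estimates near the boundary. It rests on the association of stochastically monotone chains \cite{EPW}.

\begin{lemma}\label{fkg}
For $x>h(s)$ and $y\in\R$, we have $\P_{s,x}(X_{s+1}\ge y\mid\tau_A>s+1)\ge\P_x(X_1\ge y)$.
\end{lemma}

\begin{proof}
Sample $X$ on a finite subdivision of $[s,s+1]$. The sampled chain has stochastically monotone transitions. Using conditional quantile functions, it can be written as a non-decreasing function of independent uniform variables. Harris' inequality \cite{Har} states that two bounded non-decreasing functions of independent real variables are nonnegatively correlated. Apply it to $\1_{X_{s+1}\ge y}$ and to the functional
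$$F_j(\zeta)=1\wedge j\Big(\min_{u\in[s,s+1]}(\zeta_u-h(u))\Big)_+,$$
evaluated at the piecewise linear interpolation $\zeta$ of the sample. The functional $F_j$ is non-decreasing and continuous for the uniform norm. Letting the mesh tend to $0$ gives
$$\E_{s,x}[F_j(X)\1_{X_{s+1}\ge y}]\ge\E_{s,x}[F_j(X)]\,\P_x(X_1\ge y).$$
Finally, $F_j(X)$ increases to $\1_{\tau_A>s+1}$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diffusion}]
Assume (a). We may take $y>\overline h$ in the definition. By comparison and the strong Markov property, there is $t_1$ such that
$$p_1=\inf_{x\ge y}\P_x(\tau_{\overline h}<t_1)>0.$$
The coupling in Step 1 and the exponential moment argument in Step 2 follow \cite[Section 4]{CV2}.

\medskip\noindent\emph{Step 1: proof of (A'1).} Let $\xi=\P_y(X_{t_1}\in\cdot,\ \tau_{\overline h}>t_1)$. Run independent copies $X$ and $Y$ of the diffusion from $x\ge y$ and from $y$. Let $Z$ follow $X$ until they meet, and $Y$ afterwards. Then $Z$ has law $\P_x$ and $Z\ge Y$. If $X$ hits $\overline h$ before $t_1$ while $Y$ stays above $\overline h$ on $[0,t_1]$, then $Z_{t_1}=Y_{t_1}$. By independence,
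$$\P_x(X_{t_1}\in\cdot,\ \tau_{\overline h}>t_1)\ge p_1\xi,\qquad x\ge y.$$
Put $t_0=1+t_1$ and $p_2=\P_{\underline h}(X_1\ge y)>0$. By Lemma \ref{fkg} and the Markov property, for all $s$ and $x>h(s)$,
$$M_{s,s+t_0}(x,\cdot)\ge p_2\,m_{s,s+1}(x)\,p_1\xi\ge p_1p_2\,m_{s,s+t_0}(x)\,\xi.$$
So (A'1) holds with $\nu_s=\nu:=\xi/\xi(\R)$ for all $s$, and $c_1=p_1p_2\,\xi(\R)$.

\medskip\noindent\emph{Step 2: proof of (A'2).} Let $p=\P_y(X_1\ge y,\ \tau_{\overline h}>1)\in(0,1)$. Since $p_1>0$, the Markov property gives $\sup_{x\ge y}\E_x\tau_y<\infty$. For $x\ge z\ge y$ we have $\E_x\tau_z=\E_x\tau_y-\E_z\tau_y$, so $\sup_{x\ge z}\E_x\tau_z\to0$ as $z\to\infty$. Fix $z\ge y$ for which this supremum is at most $p/2$. Then $\P_x(\tau_z>k)\le(p/2)^k$ for all integers $k\ge0$ and all $x\ge z$, and therefore
\begin{equation}\label{moment}
\sup_{x\ge z}\E_x[p^{-\tau_z}]\le2/p.
\end{equation}
Next, let
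$$q=\P_{z+1}(\tau_z>2)\wedge\P_y\Big(\tau_{\overline h}>2,\ \min_{[1,2]}X\ge z\Big)>0.$$
We claim that $\P_{z+1}(X_u\ge z,\ \tau_{\overline h}>u)\ge qp^u$ for all $u\ge0$. For $u\le2$, this follows from the first term in $q$. For $u>2$, use comparison and the Markov property over $\lfloor u\rfloor-1$ unit steps, followed by a last step whose length lies in $[1,2)$.

Since $m_{s+u,T}$ is non-decreasing, the claim implies
$$m_{s,T}(z+1)\ge qp^u\,m_{s+u,T}(z),\qquad0\le u\le T-s.$$
For $x\ge z$, apply the strong Markov property at $\theta=\tau_z\wedge(T-s)$, and then \eqref{moment}:
$$m_{s,T}(x)\le\E_x[m_{s+\theta,T}(z)]\le\frac2{pq}\,m_{s,T}(z+1).$$
By monotonicity, this bound holds for all $x\in E_s$. So (A'2) holds with $c_2=\frac{pq}2\,\nu([z+1,\infty))>0$. This proves (b), with constants depending only on $V$, $\underline h$ and $\overline h$.

\medskip\noindent\emph{Step 3: the remaining assertions.} Theorem \ref{sharp} shows that (b) implies (c). Assume (c), and let $\kappa=1-\eps_{0,T}>0$ and $x_0=\overline h+1$. Choose $y\ge x_0$ with $\phi_{T,0}(\delta_{x_0})([y,\infty))\le\kappa/2$. By Lemma \ref{contraction}, $\phi_{T,0}(\delta_x)((-\infty,y))\ge\kappa/2$ for all $x\in E_0$. Hence, for $x>y$,
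$$\P_x(\tau_y<T)\ge\frac\kappa2\,m_{0,T}(x)\ge\frac\kappa2\,m_{0,T}(x_0)>0,$$
which is (a).

Finally, suppose that $h(t)\to h_\infty$, and take $A_\infty=(-\infty,h_\infty]$ and $x_0=\overline h+1$. The probability of the symmetric difference in (H) is at most
$$\P_{x_0}\Big(\big|\min_{[0,t]}X-h_\infty\big|\le\sup_{u\ge s}|h(u)-h_\infty|\Big).$$
As $s\to\infty$, this tends to $\P_{x_0}(\min_{[0,t]}X=h_\infty)=0$. So (H) holds, and Theorem \ref{limit} applies.
\end{proof}

\end{document}
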